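\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor={black},urlcolor={black},linkcolor={black}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\E{\mathbb{E}}
\newcommand{\alg}{\textsf{CountWins}}

\title{A Short Proof of Nearly Instance Optimal Top-$k$ Ranking under the Multinomial Logit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding the best $k$ of $n$ items by adaptively comparing sets of at most $l$ items, when the winner of each comparison follows the multinomial logit model. Chen, Li and Mao determined the sample complexity of every instance of this problem up to polylog factors. We give a short, self-contained proof of both their upper bound and their lower bound. For the upper bound, one algorithm covers all $k$ and $l$. It counts wins in random sets of size $\min\{l,\lceil n/k\rceil\}$, settles a quarter of the items, and recurses. For the lower bound, all five terms of the sample complexity come from one likelihood ratio. The two bounds differ by a factor of $O(\log^2 n)$, apart from a doubly logarithmic dependence on the gap between the $k$-th and $(k+1)$-th items.
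\end{abstract}

\section{Introduction}

Selecting a few good items from noisy preferences is a basic task in recommendation, search and crowdsourcing. A streaming service, for example, may want its $k$ most attractive titles out of $n$. It can show each visitor a menu of at most $l$ titles and record the one that is picked, and it can design each menu in the light of earlier picks. The question is how many visitors it needs.

Chen, Li and Mao \cite{CLM18} answered this question for the multinomial logit model, instance by instance. Their algorithm knows nothing about the items, yet it is within polylog factors of the best algorithm that is told all the preference scores up to a permutation. We reprove their result in full, and simplify it in three ways:
\begin{enumerate}
\item Their upper bound combines two algorithms. One searches for monotone paths in a random graph with five kinds of edge labels. The other filters items through a three-parameter family of threshold tests, and needs an outer search for its budget. We use one algorithm, which only counts wins. Its analysis rests on one estimate for the probability of winning a random set.
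\item Their lower bound combines five theorems, three of which have their own martingale argument. We write down one likelihood ratio and apply it to each item.
\item Their analysis loses a factor of $\log^{14} n$ for pairwise comparisons. The corresponding factor here is $\log^2 n$, for every $l$.
\end{enumerate}
Apart from the inequalities of Markov, Jensen and Pinsker, everything we use is proved below.

\subsection{Model}
\label{sec:model}

An instance consists of integers $1\le k<n$ and $l\ge2$, and preference scores
\[
\theta_1\ge\cdots\ge\theta_k>\theta_{k+1}\ge\cdots\ge\theta_n>0 .
\]
Write $\theta(S)=\sum_{j\in S}\theta_j$. A comparison is a set $S$ of between $2$ and $l$ items. Under the multinomial logit (MNL) model it returns a \emph{winner}, which is item $i\in S$ with probability $\theta_i/\theta(S)$, independently of the past. The algorithm sees item $i$ only through its label $\pi_i$, where $\pi$ is a uniformly random permutation of $[n]$. It chooses comparisons adaptively, and it succeeds if it outputs $\{\pi_1,\dots,\pi_k\}$.

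Let $\Gamma=\theta_k/(\theta_k-\theta_{k+1})$. The notation $\tilde O(\cdot)$ hides polylog factors of $n$ and $\Gamma$.\footnote{In \cite{CLM18} it hides polylog factors of $n$ and $1/(\theta_k-\theta_{k+1})$. Rescaling the scores does not change the model, so this gap has to be read in some normalization. Any normalization with $\theta_k\le1$, such as $\theta_1=1$ or $\sum_i\theta_i=1$, gives $\Gamma\le 1/(\theta_k-\theta_{k+1})$.}

\begin{definition}[Nearly Instance Optimal \cite{CLM18}]
An algorithm is nearly instance optimal if, on every instance, it succeeds with high probability within $\tilde O(T^*)$ comparisons. Here $T^*$ is the least number of comparisons with which an algorithm designed for that instance succeeds with probability at least $7/8$.
\end{definition}

\subsection{Main results}
\label{sec:result}

The sample complexity found in \cite{CLM18} is
\[
\Phi=\frac nl+k+\frac{\sum_{i>k}\theta_i}{\theta_k}
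+\sum_{i>k,\ \theta_i\ge\theta_k/2}\frac{\theta_k^2}{(\theta_k-\theta_i)^2}
+\sum_{i\le k,\ \theta_i\le2\theta_{k+1}}\frac{\theta_{k+1}^2}{(\theta_i-\theta_{k+1})^2}.
\]
The next two theorems are their two main theorems, with the hidden factors made explicit.

\begin{theorem}\label{thm:upper}
There is an algorithm that is given only $n,k,l$ and $\delta\in(0,1)$, and with probability at least $1-\delta$ outputs the top $k$ items after
\[
O\Bigl(\Phi\cdot\log n\cdot\bigl(\log(n/\delta)+\log\log(4\Gamma)\bigr)\Bigr)
\]
comparisons of size at most $l$. For $\delta=n^{-c}$ with any constant $c>0$, this is $\tilde O(\Phi)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose an algorithm makes at most $T$ comparisons of size at most $l$ and succeeds with probability at least $7/8$. Then $T\ge\Phi/27$, even if the algorithm is adaptive, randomized, and given the values $\theta_1,\dots,\theta_n$.
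\end{theorem}

Together they show that the algorithm is nearly instance optimal. We will work with a more symmetric form of $\Phi$. Define
\begin{equation}\label{eq:H}
r_i=\begin{cases}\theta_{k+1}/\theta_i,& i\le k,\\ \theta_i/\theta_k,& i>k,\end{cases}
\qquad h_i=\frac{r_i}{(1-r_i)^2},
\qquad H=\frac nl+k+\sum_{i=1}^n h_i .
\end{equation}
The ratio $r_i\in(0,1)$ measures how close item $i$ is to the other side of the boundary, and $h_i$ increases with $r_i$.

\begin{claim}\label{claim:equiv}
$\Phi/3\le H\le4\Phi$, and $H\le 3n\Gamma^2$.
\end{claim}

\begin{proof}
The three sums in $\Phi$ are the sum of $r_i$ over $i>k$, the sum of $h_i/r_i$ over $i>k$ with $r_i\ge1/2$, and the sum of $r_ih_i$ over $i\le k$ with $r_i\ge1/2$. We always have $r_i\le h_i$. If $r_i\ge1/2$, then $h_i/r_i$ and $r_ih_i$ are within a factor $2$ of $h_i$. If $r_i<1/2$, then $h_i\le4r_i\le2$, which is paid for by the first sum when $i>k$ and by the term $k$ when $i\le k$. This gives the first statement. The second holds because $r_i\le\theta_{k+1}/\theta_k$, so that $h_i\le\Gamma^2$.
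\end{proof}

\subsection{Proof overview}

\subsubsection{Algorithm}
Compare a uniformly random set of $g$ items, and let $q_i$ be the probability that item $i$ is the winner. Whatever $g$ is, the $q_i$ are in the same order as the scores. So a significant difference between win counts always certifies the order of two items, and $g$ affects only the speed.

We take $g=\min\{l,\lceil n/k\rceil\}$. A set of this size that contains item $k$ has a constant chance of containing no other top item. Very large scores therefore do not hide item $k$, and it wins at least about once in every $n/l+k+\sum_{i>k}\theta_i/\theta_k$ comparisons. These are the first three terms of $\Phi$.

We do not try to separate ranks $k$ and $k+1$ at once. We separate two ranks $a\le k<b$ that are $n/4$ apart, which is enough to settle a quarter of the items. If $\theta_a$ and $\theta_b$ are close, then the $n/4$ items between them are all close to the boundary. Their contribution to $\sum_i h_i$ pays for the extra comparisons.

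\subsubsection{Lower bounds}
Change the score of item $i$ so that it ties with the nearest item across the boundary. The success probability drops to at most $1/2$, so the algorithm must notice the change. For this it must show item $i$, it must see $i$ win if $i$ is a top item, and it must see $i$ win $\Omega(h_i)$ times on average. Each comparison shows at most $l$ items and has exactly one winner, so these requirements add up to $\Omega(H)$.

\subsection{Related Works}
\label{sec:related}

The closest work is \cite{CLM18}, and we keep several of its ideas: comparing random subsets, recursing once a constant fraction of the items is settled, the tied instances in the lower bound, and the observation that lowering the score of an item that never wins can only make a history more likely. We know of no other proof of their theorem for general $k$ and $l$.

Two special cases have been revisited. For pairwise comparisons, Ren, Liu and Shroff \cite{RLS20} gave a gap-dependent algorithm in a more general model, built from approximate quickselect, a tournament and pivot-based elimination. For $l=2$ their bound has one logarithm fewer than ours. Goldberger and Rudi \cite{GR26} gave a pairwise algorithm that is asymptotically optimal as $\delta\to0$. For $k=1$, Saha and Gopalan \cite{SG20} gave a pivot-based multi-wise algorithm. They also proved a lower bound containing the sum $\sum_{i>1}h_i$, for algorithms that are correct on all instances, using the change of measure of \cite{KCG16} and linear programming duality. Part~3 of our Lemma~\ref{lem:item} is essentially their divergence calculation, read as a bound on the number of wins and applied to the tied instances of \cite{CLM18}.

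Ranking by the number of wins is the Borda count. Heckel et al.\ \cite{HSRW16} used it for active pairwise ranking, with opponents drawn from all the items. Yue and Joachims \cite{YJ11} drew opponents from the surviving items, as we do, in order to find the best one. Nguyen \cite{Ngu22} and Chen et al.\ \cite{CZTS22} analyzed Borda counts for non-adaptive multi-wise data, and the fact that winning probabilities preserve the order of the scores is known from \cite{Ngu22}. Accepting and rejecting in phases, and removing a constant fraction per phase, are standard for multi-armed bandits \cite{BWV13,KKS13}. What we add is the choice of set size and the estimate in Lemma~\ref{lem:gap}, which together make plain counting nearly instance optimal.

\section{Algorithm}
\label{sec:ub}

Algorithm~\ref{alg:count} is first called on the set of all $n$ labels. We write $m$ for the number of items in the current call. The thresholds $\lambda_s$ always use the original $n$.

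\begin{algorithm}[ht]
\caption{$\alg(\Omega,k)$}\label{alg:count}
\begin{algorithmic}[1]
\State \textbf{Parameters:} $\lambda_s=\sqrt{\ln(4n^2s^2/\delta)}$ for $s=1,2,\dots$
\State Let $m=|\Omega|$. If $k=0$, return $\emptyset$. If $k=m$, return $\Omega$.
\State Let $g=\min\{l,\lceil m/k\rceil\}$ and $d=\lceil m/4\rceil$.
\State Let $(a,b)=(k,\,k+d)$ if $k\le m/2$, and $(a,b)=(k+1-d,\,k+1)$ otherwise.
\For{$s=1,2,\dots$}
\State Compare a batch of $2^s$ independent, uniformly random $g$-subsets of $\Omega$.
\State Sort $\Omega$ by the number of wins in this batch, $N_{(1)}\ge\cdots\ge N_{(m)}$.
\State Break if $\sqrt{N_{(a)}}-\sqrt{N_{(b)}}>2\lambda_s$.
\EndFor
\State Let $\Omega_+$ be the items in positions $1,\dots,a$, and $\Omega_-$ those in positions $b,\dots,m$.
\State If $k\le m/2$, return $\alg(\Omega\setminus\Omega_-,\,k)$.
\State Otherwise, return $\Omega_+\cup\alg(\Omega\setminus\Omega_+,\,k-a)$.
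\end{algorithmic}
\end{algorithm}

When $0<k<m$ we have $2\le g\le m$. Since $d-1<m/4$, we have $b-1<3m/4$ if $k\le m/2$, and $a>m/4$ otherwise. Hence $1\le a\le k<b\le m$ and $b-a=d$, and the next call receives fewer than $3m/4$ items.

\begin{theorem}\label{thm:alg}
With probability at least $1-\delta$, Algorithm~\ref{alg:count} returns the top $k$ items after
\[
O\Bigl(H\cdot\log n\cdot\bigl(\log(n/\delta)+\log\log(4H)\bigr)\Bigr)
\]
comparisons.
\end{theorem}

By Claim~\ref{claim:equiv}, this implies Theorem~\ref{thm:upper}. The proof is in Appendix~\ref{app:ub}.

\section{Lower bounds}
\label{sec:lb}

Fix an instance, which the algorithm may know, and an algorithm as in Theorem~\ref{thm:lower}. Some setting of its random coins succeeds with probability at least $7/8$, so we may assume that it is deterministic. By adding idle comparisons we may assume that it makes exactly $T$ of them.

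\subsection{Lower bounds for a single item}

Let $N_i$ be the number of comparisons won by item $i$. The following lemma is proved in Appendix~\ref{app:lb}.

\begin{lemma}[Single item]\label{lem:item}
For every item $i$:
\begin{enumerate}
\item With probability at least $3/8$, item $i$ appears in some comparison.
\item If $i\le k$, then $\Pr[N_i\ge1]\ge3/8$.
\item $\E[N_i]\ge\frac{9}{32}h_i$.
\end{enumerate}
\end{lemma}

\subsection{Combining lower bounds}

\begin{corollary}[Restatement of Theorem~\ref{thm:lower}]
$T\ge H/9\ge\Phi/27$.
\end{corollary}

\begin{proof}
At most $lT$ items appear in comparisons, and $\sum_iN_i=T$. Summing each part of Lemma~\ref{lem:item} over $i$ gives
\[
lT\ge\tfrac38\,n,\qquad T\ge\tfrac38\,k,\qquad T\ge\tfrac9{32}\sum_ih_i .
\]
Hence $H\le(\frac83+\frac83+\frac{32}9)T\le9T$. Finally, $H\ge\Phi/3$ by Claim~\ref{claim:equiv}.
\end{proof}

\appendix

\section{Proofs of Section~\ref{sec:ub}}
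\label{app:ub}

We use the square-root form of the Chernoff bound, which goes back to Okamoto \cite{Oka59}.

\begin{claim}[Binomial concentration]\label{claim:bin}
If $X$ is binomial with mean $\mu>0$, then $\Pr\bigl[|\sqrt X-\sqrt\mu|>\lambda\bigr]\le2e^{-\lambda^2}$ for all $\lambda>0$.
\end{claim}

\begin{proof}
Let $x>0$ and $z=\sqrt{x/\mu}$. We have $\E[z^X]\le e^{\mu(z-1)}$ and $\ln z\ge1-1/z$. By Markov's inequality, $\Pr[X\ge x]$ (if $x>\mu$) or $\Pr[X\le x]$ (if $x<\mu$) is at most
\[
e^{\mu(z-1)-x\ln z}\le e^{\mu(z-1)-x(1-1/z)}=e^{-(\sqrt x-\sqrt\mu)^2}.
\]
Take $\sqrt x=\sqrt\mu\pm\lambda$. The lower tail is empty if $\lambda\ge\sqrt\mu$.
\end{proof}

\subsection{Winning probabilities}

Consider one call $\alg(\Omega,k)$ with $0<k<m$. Renumber its items so that $\theta_1\ge\cdots\ge\theta_m$, and suppose that $\theta_k>\theta_{k+1}$. In this subsection $r_i$ and $h_i$ refer to this instance, and $H_\Omega=m/l+k+\sum_{i=1}^mh_i$. Let $q_i$ be the probability that item $i$ is the winner of a uniformly random $g$-subset of $[m]$, so that $\sum_iq_i=1$.

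\begin{lemma}[Order]\label{lem:order}
Let $i<j$, and let $R=\theta(V)$ for a uniformly random $(g-1)$-subset $V$ of $[m]\setminus\{i\}$. Then
\[
q_i-q_j\ \ge\ \Bigl(1-\frac{\theta_j}{\theta_i}\Bigr)\cdot\frac gm\cdot\E\Bigl[\frac{\theta_i}{\theta_i+R}\cdot\frac{R}{\theta_j+R}\Bigr].
\]
In particular, $q_1\ge\cdots\ge q_m$.
\end{lemma}

\begin{proof}
Item $i$ is in the random set with probability $g/m$, so $q_i=\frac gm\E\frac{\theta_i}{\theta_i+R}$. Replacing $j$ by $i$ whenever $j\in V$ turns $V$ into a uniformly random $(g-1)$-subset of $[m]\setminus\{j\}$, and does not decrease its total score. Hence $q_j\le\frac gm\E\frac{\theta_j}{\theta_j+R}$. Now subtract.
\end{proof}

\begin{lemma}[Gap]\label{lem:gap}
$\sqrt{q_a}-\sqrt{q_b}\ge1/(1000\sqrt{H_\Omega})$.
\end{lemma}

\begin{proof}
Let
\[
\Delta=1-\frac{\theta_b}{\theta_a},\qquad W=\sum_{i>k}r_i,\qquad D=\frac mg+W .
\]
Since $m/g\le\max\{m/l,k\}$ and $r_i\le h_i$, we have $D\le H_\Omega$. Since $g\ge2$, we also have $D\le3m/2$.

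\medskip\noindent\emph{Step 1: $q_a-q_b\ge\Delta/(44D)$.}
Apply Lemma~\ref{lem:order} to $a$ and $b$. Generate $V$ by choosing a uniformly random item $u\ne a$, and then a uniformly random set $U$ of $g-2$ further items. With probability $d/(m-1)\ge1/4$ we have $a<u\le b$. Fix such a $u$. Then $\theta_b\le\theta_u\le\theta_a$, so with $Y=\theta(U)/\theta_a$,
\begin{equation}\label{eq:integrand}
\frac{\theta_a}{\theta_a+R}\cdot\frac{R}{\theta_b+R}\ \ge\ \frac1{2+Y}\cdot\frac12 .
\end{equation}
We claim that
\begin{equation}\label{eq:Y}
\E\Bigl[\frac1{2+Y}\Bigm| u\Bigr]\ \ge\ \frac1e\cdot\frac1{2+2gW/m}.
\end{equation}
If $g=2$, this holds because $Y=0$. If $g>2$, then $k<m/2$, so $a=k$, and $g-2<(m-k)/k$. The probability that $U$ avoids the items $1,\dots,k-1$ is therefore
\[
\prod_{j=0}^{k-2}\Bigl(1-\frac{g-2}{m-2-j}\Bigr)\ \ge\ \Bigl(1-\frac1k\Bigr)^{k-1}\ \ge\ \frac1e
\]
(it equals $1$ when $k=1$). Given this event, each item $i>k$ other than $u$ lies in $U$ with probability $\frac{g-2}{m-k-1}\le\frac{2(g-2)}{m-2}\le\frac{2g}m$. So the conditional mean of $Y$ is at most $2gW/m$, and Jensen's inequality gives \eqref{eq:Y}. Combining Lemma~\ref{lem:order} with \eqref{eq:integrand} and \eqref{eq:Y},
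\[
q_a-q_b\ \ge\ \Delta\cdot\frac gm\cdot\frac14\cdot\frac12\cdot\frac1{2e(1+gW/m)}\ =\ \frac{\Delta}{16eD}\ \ge\ \frac\Delta{44D}.
\]

\medskip\noindent\emph{Step 2: $D/\Delta^2\le12H_\Omega$.}
If $\Delta\ge1/2$, this follows from $D\le H_\Omega$. Suppose $\Delta<1/2$. Since $a\le k<b$, every item $i$ with $a\le i\le b$ has $r_i\ge\theta_b/\theta_a=1-\Delta$, and so $h_i\ge1/(2\Delta^2)$. There are more than $m/4$ such items. Hence $H_\Omega\ge m/(8\Delta^2)\ge D/(12\Delta^2)$.

\medskip\noindent\emph{Step 3: taking square roots.}
The $q_i$ are non-increasing and sum to $1$, so $q_b\le1/b\le4/m\le6/D$. With $x=\Delta/(44D)$ we get $q_b+x\le7/D$. By Steps 1 and 2,
\[
\sqrt{q_a}-\sqrt{q_b}\ \ge\ \sqrt{q_b+x}-\sqrt{q_b}\ \ge\ \frac{x}{2\sqrt{q_b+x}}\ \ge\ \frac{\Delta}{88\sqrt{7D}}\ \ge\ \frac1{88\sqrt{84H_\Omega}},
\]
and $88\sqrt{84}<1000$.
\end{proof}

\subsection{Top-$k$ item identification}

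\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given the past, the number $N_i$ of wins of item $i$ in batch $s$ of a call is binomial with mean $2^sq_i$. By Claim~\ref{claim:bin}, the inequality
\begin{equation}\label{eq:good}
\bigl|\sqrt{N_i}-\sqrt{2^sq_i}\bigr|\le\lambda_s
\end{equation}
fails for some item and batch of that call with probability at most $\sum_s2n\cdot\delta/(4n^2s^2)\le\delta/n$. There are at most $n$ calls. So with probability at least $1-\delta$, \eqref{eq:good} holds throughout, and we assume this from now on.

\medskip\noindent\emph{Correctness.}
Suppose that all earlier calls accepted only top items and discarded only non-top items, and that the current call has $0<k<m$. Its own top $k$ items are then exactly the top items still to be found, and its $k$-th score is strictly larger than its $(k+1)$-th. When its loop breaks, any $i\in\Omega_+$ and $j\in\Omega_-$ satisfy $\sqrt{N_i}-\sqrt{N_j}>2\lambda_s$. Thus $q_i>q_j$ by \eqref{eq:good}, and $i<j$ by Lemma~\ref{lem:order}. If $k\le m/2$, then $|\Omega_+|=k$, so no item of $\Omega_-$ is a top item. Otherwise $|\Omega_-|=m-k$, so every item of $\Omega_+$ is a top item. By induction, every decision is correct.

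\medskip\noindent\emph{Number of comparisons.}
Correct decisions can only raise the lowest remaining top score and lower the highest remaining non-top score. So no surviving $r_i$ increases, and $H_\Omega\le H$ in every call that makes comparisons.

In batch $s$, by \eqref{eq:good} and Lemma~\ref{lem:order}, the items $1,\dots,a$ all have $\sqrt{N_i}\ge\sqrt{2^sq_a}-\lambda_s$, and the items $b,\dots,m$ all have $\sqrt{N_i}\le\sqrt{2^sq_b}+\lambda_s$. Lemma~\ref{lem:gap} then gives
\[
\sqrt{N_{(a)}}-\sqrt{N_{(b)}}\ \ge\ \frac{2^{s/2}}{1000\sqrt H}-2\lambda_s .
\]
So the loop breaks no later than the first $s$ with $2^s>4000^2H\ln(4n^2s^2/\delta)$. This $s$ satisfies $2^s=O\bigl(H(\log(n/\delta)+\log\log(4H))\bigr)$, and the call makes fewer than $2^{s+1}$ comparisons. Each call passes on fewer than $3/4$ of its items, so there are $O(\log n)$ calls.
\end{proof}

\section{Proofs of Section~\ref{sec:lb}}
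\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:item}]
An outcome consists of the labeling $\pi$ and the sequence of the $T$ winning labels. That sequence determines the sets of labels compared and the output. Let $P$ be the distribution of the outcome, and let $E$ be the event that the output is $\{\pi_1,\dots,\pi_k\}$. Thus $P(E)\ge7/8$.

Fix $i$. Let $i^*=k+1$ if $i\le k$, and $i^*=k$ otherwise. Let $Q$ be the distribution of the outcome when the same algorithm is run with the score of item $i$ changed to $\theta_{i^*}$. The score is multiplied by $\rho=\theta_{i^*}/\theta_i$, which equals $r_i$ if $i\le k$ and $1/r_i$ otherwise.

Under $Q$, items $i$ and $i^*$ have the same score. Exchanging their labels, while keeping the sequence of winning labels, therefore preserves $Q$. It also preserves the output, but it changes the set $\{\pi_1,\dots,\pi_k\}$. So it maps $E$ to a disjoint event, and $Q(E)\le1/2$.

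Let $p_t$ be the $P$-probability that item $i$ wins comparison $t$, given $\pi$ and the earlier winners. It is $0$ if $i$ is not in that comparison. The change of score multiplies the total score of comparison $t$ by $1+(\rho-1)p_t$. Hence the likelihood ratio of an outcome is
\begin{equation}\label{eq:lr}
\frac QP=\frac{\rho^{N_i}}{\prod_{t=1}^T\bigl(1+(\rho-1)p_t\bigr)} .
\end{equation}

\medskip\noindent\emph{Parts 1 and 2.}
If $Q/P\ge1$ on an event $F$, then $P(E\cap F)\le Q(E)\le1/2$, so the complement of $F$ has $P$-probability at least $3/8$. By \eqref{eq:lr}, this applies to the event that $i$ is never compared, on which $Q/P=1$. If $i\le k$, then $\rho<1$, and it also applies to the event $N_i=0$.

\medskip\noindent\emph{Part 3.}
Pinsker's inequality states that $\E_P[\ln(P/Q)]\ge2(P(E)-Q(E))^2$, which is at least $9/32$. We bound the left side using \eqref{eq:lr}, the inequality $\ln(1+x)\le x$, the identity $\E_P[\sum_tp_t]=\E_P[N_i]$, and finally $\ln\rho\ge1-1/\rho$:
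\[
\frac9{32}\ \le\ \E_P\Bigl[\ln\frac PQ\Bigr]\ \le\ (\rho-1-\ln\rho)\,\E_P[N_i]\ \le\ \Bigl(\rho-2+\frac1\rho\Bigr)\E_P[N_i]\ =\ \frac{\E_P[N_i]}{h_i}.
\qedhere
\]
\end{proof}

\end{document}
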